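\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}

\title[Symmetric powers modulo small primes]{Symmetric power functoriality modulo small primes over arbitrary number fields}
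\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be any number field. We prove that every symmetric power of an $\bF_4$-valued Hecke eigensystem for $\GL_2$ over $F$, torsion or not, occurs in the cohomology of an arithmetic group. We give similar results modulo $3$ and $5$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a number field and $\pi$ a cuspidal automorphic representation of $\GL_2(\bA_F)$. The lifting $\Sym^n \pi$ is expected to exist for every $n \geq 1$. Newton and Thorne constructed it for regular algebraic $\pi$, first over $\bQ$ \cite{NT1, NT2} and then over totally real fields \cite{NT3}. Their arguments need Galois representations, which are not available over a general number field. In that generality the published results stop at $n = 4$ \cite{GJ, KS, Kim}.

The theorem one would like is the existence of $\Sym^n \pi$ for all $n$ and all $F$. This paper falls well short of that, and its results are more modest than those of \cite{NT2}. We construct no new automorphic representation in characteristic zero. What we prove is the mod $p$ form of the conjecture for all $n$, when the Hecke eigenvalues lie in a field with at most five elements. For $p = 2$ there is no condition on $F$, and torsion classes are allowed.

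Let $p$ be a prime and let $k = \overline{\bF}_p$. A \emph{system of rank $n$} is a family $t = (t_v)$ of multisets of $n$ elements of $k^\times$, indexed by almost all finite places $v$ of $F$. We identify systems which agree at almost all places. We call $t$ \emph{automorphic} if the cohomology with coefficients in $k$ of some arithmetic manifold of $\GL_n$ over $F$ contains a non-zero class on which, for almost all $v$,
\[ \sum_{i=0}^n (-1)^i q_v^{i(i-1)/2} T_v^{(i)} Z^{n-i} \quad \text{acts as} \quad \prod_{a \in t_v} (Z - a). \]
We call $t$ \emph{$\bF_q$-rational} if these polynomials lie in $\bF_q[Z]$. Direct sums, tensor products, symmetric powers and determinants of systems are formed place by place. When $F$ is totally real or CM, automorphic systems come from Galois representations \cite{Sch}. For general $F$ this is not known, and we do not use it.

\begin{introthm}\label{thm_A}
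Let $F$ be any number field, let $p = 2$, and let $t$ be an automorphic system of rank $2$.
\begin{enumerate}
\item If $t$ is $\bF_4$-rational, then $\Sym^n t$ is automorphic for every $n \geq 1$.
\item Without any rationality condition, $\Sym^n t$ is automorphic for $n \leq 6$ and for $n = 8, 9, 10, 12, 18, 20$.
\end{enumerate}
\end{introthm}

For odd $p$ we start from a class in characteristic zero. Fix an isomorphism $\iota : \overline{\bQ}_p \to \bC$. If $\pi$ is regular algebraic and cuspidal, we write $t(\pi)$ for the system obtained by reducing its Hecke polynomials via $\iota$.

\begin{introthm}\label{thm_B}
Let $p \in \{3, 5\}$, let $F$ be a number field containing $\zeta_p$, and let $\pi$ be a regular algebraic, cuspidal automorphic representation of $\GL_2(\bA_F)$. If $t(\pi)$ is $\bF_p$-rational, then $\Sym^n t(\pi)$ is automorphic for every $n \geq 1$.
\end{introthm}

Call a mod $p$ Galois representation automorphic if its system of Frobenius eigenvalues is. Call an elliptic curve $E$ over $F$ modular if the polynomials $Z^2 - a_v(E) Z + q_v$ are the Hecke polynomials of a regular algebraic, cuspidal representation.

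\begin{introcor}\label{cor_C}
Let $p \leq 5$ be a prime, and let $E$ be a modular elliptic curve over a number field containing $\zeta_p$. Then $\Sym^n E[p]$ is automorphic for every $n \geq 1$.
\end{introcor}

The proofs combine two known ideas. The first is that a symmetric power breaks up in characteristic $p$ into tensor products of Frobenius twists of smaller ones. This is the starting point of the approach of Clozel and Thorne \cite{CT}, which was carried further in \cite{NT3}. It reduces the problem to the automorphy of direct sums and of certain tensor products. The liftings known in characteristic zero, such as Ramakrishnan's product on $\GL_2 \times \GL_2$ \cite{Ram}, do not directly supply these. They do not apply to torsion classes, and the product of two forms of the same weight is not cohomological.

The second idea is Smith theory. It was applied to Hecke eigenclasses by Ash \cite{Ash}, and Treumann and Venkatesh \cite{TV} developed it into a general transfer from the fixed group of an automorphism of order $p$ to the ambient group. The transfer from $\GL_a \times \GL_b$ to $\GL_{a+b}$ gives direct sums. For $p = 2$, the transfer from $\SO_4$ to $\GL_4$ gives tensor products, once we know that mod $2$ eigensystems pass through the isogeny $\SL_2 \times \SL_2 \to \SO_4$. The transfers themselves (Proposition \ref{prop_smith}) should be credited to \cite{TV}. We include a proof because one of our fixed groups is disconnected and because we need the exact effect on Hecke eigenvalues. Our contribution is the application to symmetric powers.

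\textbf{Notation.} Throughout, $F$ is a number field containing a primitive $p$th root of unity $\zeta_p$; this is no condition if $p = 2$. For a finite place $v$ we write $\cO_v$, $\varpi_v$ and $q_v$ for the valuation ring of $F_v$, a uniformizer, and the order of the residue field. Thus $q_v \equiv 1 \bmod p$ if $v \nmid p$. We write $\bA^\infty$ for the finite adeles of $F$. A \emph{ray class character} is a character $\chi : F^\times \backslash (\bA^\infty)^\times \to k^\times$ with open kernel, and we identify it with the system $(\chi(\varpi_v))$ of rank $1$. If $t$ is a system, then $t^{(p)}$ is obtained by raising every element to the $p$th power.

The letter $G$ denotes a product of groups of the form $\GL_n$, $\SL_2$ or $\SO_4$, with its standard matrix realization. Here $\SO_4$ is defined by the antidiagonal matrix $w$ with all antidiagonal entries $1$, and it is used only when $p = 2$. We write $T$ for the diagonal torus, $X$ for its cocharacter lattice, $W$ for the Weyl group, and $K_v = G(\cO_v)$. If $S$ is a finite set of finite places, then $G^S$ is the restricted product of the groups $G(F_v)$ over the finite places $v \notin S$, and $K^S = \prod_{v \notin S} K_v$.

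Let $\fX_G$ be the contractible space of positive definite Hermitian matrices in $G(F \otimes_\bQ \bR)$. A \emph{level} is an open compact subgroup $U \subset G(\bA^\infty)$ such that $G(F)$ acts freely on $\fX_G \times G(\bA^\infty)/U$. The quotient is the arithmetic manifold $Y_U$. Writing $\Fun(B)$ for the space of all $k$-valued functions on a set $B$, we have
\[ H^*(U) := H^*(Y_U, k) = H^*\big(G(F), \Fun(G(\bA^\infty)/U)\big). \]
This space is finite-dimensional \cite{BS}. We always choose $S$ to contain the places above $p$ and to satisfy $U = U_S \times K^S$. The Hecke algebra $\cH^S = \bigotimes_{v \notin S} \cH_v$ then acts on $H^*(U)$, where $\cH_v$ is the convolution algebra of compactly supported functions $K_v \backslash G(F_v) / K_v \to k$. For $\GL_n$, the operator $T_v^{(i)}$ is the characteristic function of the double coset of $\diag(\varpi_v 1_i, 1_{n-i})$.

\section{Sums and tensor products of Hecke eigensystems}\label{sec_sums}

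This section is devoted to the following theorem.

\begin{theorem}\label{thm_operations}
Let $t$ and $t'$ be automorphic systems.
\begin{enumerate}
\item The system $t \oplus t'$ is automorphic.
\item If $p = 2$ and both systems have rank $2$, then $t \otimes t'$ is automorphic.
\end{enumerate}
\end{theorem}

We first extend the notion of a system to the other groups $G$. Since $q_v \equiv 1 \bmod p$, the Satake isomorphism takes a simple form.

\begin{lemma}\label{lem_satake}
If $v \nmid p$, then the map $f \mapsto \sum_{\lambda \in X} f(\lambda(\varpi_v)) e^\lambda$ is an isomorphism of $k$-algebras $\cH_v \to k[X]^W$.
\end{lemma}

\begin{proof}
Let $f_\lambda$ be the characteristic function of $K_v \lambda(\varpi_v) K_v$. By the Cartan decomposition, our map sends $f_\lambda$ to the orbit sum $m_\lambda = \sum_{\mu \in W\lambda} e^\mu$. It is therefore bijective.

The unnormalized Satake transform is a ring homomorphism, defined over $\bZ$. By Macdonald's formula \cite{Mac}, the coefficient of $e^\mu$ in the transform of $f_\lambda$ is an integral power of $q_v$ times the coefficient of $e^\mu$ in the Hall--Littlewood polynomial $P_\lambda(z) \in \bZ[z][X]^W$, evaluated at $z = q_v^{-1}$. Since $P_\lambda(1) = m_\lambda$, our map is the reduction of this transform modulo $p$.
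\end{proof}

A \emph{system for $G$} is a family $t = (t_v)$ of homomorphisms $t_v : X \to k^\times$, each taken up to $W$, given for almost all $v$. For $S$ large enough it defines the character
\begin{equation}\label{eqn_character}
\psi_t : \cH^S \to k, \qquad \psi_t(f) = \sum_{\lambda \in \bigoplus_{v \notin S} X} f\big((\lambda_v(\varpi_v))_v\big) \prod_v t_v(\lambda_v),
\end{equation}
and every character of $\cH^S$ arises in this way. We say that $t$ \emph{occurs at level $U$} if, for some $S$, there is a $\psi_t$-eigenvector in $H^*(U)$. Since $H^*(U)$ is finite-dimensional, it is equivalent to ask that $\psi_t$ vanish on the annihilator of $H^*(U)$. We call $t$ automorphic if it occurs at some level. For $\GL_n$, evaluation of $t_v$ on the standard basis $e_1, \dots, e_n$ of $X$ recovers the definitions of the introduction.

\begin{lemma}\label{lem_elementary}
Let $t$ be an automorphic system for $G$.
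\begin{enumerate}
\item If $t$ occurs at level $U$, then it occurs at every open normal subgroup of $U$. It occurs at every principal congruence subgroup of sufficiently divisible modulus.
\item The system $t^{(p)}$ is automorphic.
\item If $t'$ is automorphic for $G'$, then $(t, t')$ is automorphic for $G \times G'$.
\item If $G = \GL_n$, then $\det t$ is a ray class character, and $t \otimes \chi$ is automorphic for every ray class character $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'$ be open and normal in $U$. For $S$ large, the spectral sequence $H^i(U/U', H^j(U')) \Rightarrow H^{i+j}(U)$ is $\cH^S$-equivariant. An operator which kills $H^*(U')$ is therefore nilpotent on $H^*(U)$, and so $t$ occurs at level $U'$. We can choose $U' \subset \prod_v K_v$, and then every principal congruence subgroup contained in $U'$ is normal in $U'$. This proves (1).

Part (2) follows by letting the Frobenius automorphism of $k$ act on $H^*(Y_U, \bF_p) \otimes k$. Part (3) is the K\"unneth formula.

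For (4), the centre $(\bA^\infty)^\times$ acts on $H^*(U)$ and commutes with $\cH^S$. Central elements of $G(F)$ act trivially on the cohomology of $G(F)$, so the action factors through a finite quotient of $F^\times \backslash (\bA^\infty)^\times$. The $\psi_t$-eigenspace contains an eigenvector for this action, and $T_v^{(n)}$ acts as $\varpi_v$. Hence $\det t$ is a ray class character. Finally, by (1) we can assume that $\chi(\det U) = 1$. Multiplication by $\chi \circ \det$ is then an automorphism of the $G(F)$-module $\Fun(G(\bA^\infty)/U)$, and it multiplies the eigenvalue of $T_v^{(i)}$ by $\chi(\varpi_v)^i$.
\end{proof}

We apply Smith theory to an automorphism $\sigma$ of $G$ of order $p$ in two cases. In each, $H$ is the identity component of the fixed group.
\begin{itemize}
\item[(I)] $G = \GL_{a+b}$, $\sigma$ is conjugation by $\diag(1_a, \zeta_p 1_b)$, and $H = \GL_a \times \GL_b$.
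\item[(II)] $p = 2$, $G = \GL_4$, $\sigma(g) = w \, {}^t g^{-1} w$, and $H = \SO_4$.
\end{itemize}
In both cases $\sigma$ preserves $T$, the groups $K_v$, the principal congruence subgroups, and $\fX_G$. The cocharacter lattice of the diagonal torus of $H$ is $X^\sigma$. Taking logarithms of positive definite matrices shows that $\fX_G^\sigma = \fX_H$. We write $N = 1 + \sigma + \dots + \sigma^{p-1} : X \to X^\sigma$.

\begin{lemma}\label{lem_lattices}
If $v \nmid p$, then $(G(F_v)/G(\cO_v))^\sigma = H(F_v)/H(\cO_v)$.
\end{lemma}

\begin{proof}
Identify $G(F_v)/G(\cO_v)$ with the set of lattices. In case (I), the element $1 - \zeta_p$ is a unit at $v$. A fixed lattice is therefore the sum of its intersections with the two eigenspaces of $\diag(1_a, \zeta_p 1_b)$.

In case (II), $\sigma$ sends a lattice to its dual with respect to $w$. Since $v$ is odd, any two self-dual lattices in the same quadratic space are isometric. The standard lattice has an isometry of determinant $-1$, so $\SO_4(F_v)$ acts transitively on the self-dual lattices.
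\end{proof}

\begin{proposition}[cf.\ \cite{TV}]\label{prop_smith}
In case (I) or (II), let $u$ be an automorphic system for $H$. Then the system $s$ for $G$ defined by $s_v(\lambda) = u_v(N\lambda)^{1/p}$ is automorphic.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_elementary}(1), we can choose a principal congruence level $U = U_S \times K^S$ for $G$ such that $\psi_u$ occurs in $H^*(U_H)$, where $U_H = U \cap H(\bA^\infty)$. We can also arrange that every $\sigma$-fixed element of $U_S$ lies in $\prod_{v \in S} H(F_v)$. In case (II) it suffices for this that the modulus be divisible by $4$ and by every prime in $S$. Write $Y = Y_U$, and write $Y_H$ for the manifold attached to $H$ and $U_H$.

We first show that the natural map $Y_H \to Y^\sigma$ identifies $Y_H$ with a union of connected components. Suppose that
\[ (x', h') = (\gamma x, \gamma h y), \qquad x, x' \in \fX_H, \quad h, h' \in H(\bA^\infty), \quad \gamma \in G(F), \quad y \in U. \]
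Then $\gamma$ and $\sigma(\gamma)$ both send $(x, hU)$ to $(x', h'U)$, so they are equal. Hence $y$ is $\sigma$-fixed, and its components at $S$ lie in $H$. It follows that $\gamma \in H(F)$ and $y \in U_H$, so the map is injective.

The preimage of $Y^\sigma$ in $\fX_G \times G(\bA^\infty)/U$ is the union of the fixed sets of the maps $\gamma \circ \sigma$, for $\gamma \in G(F)$. This union is disjoint and locally finite, because $G(F)$ acts freely and properly. Moreover, $\fX_H \times H(\bA^\infty)/U_H$ is a union of connected components of the fixed set of $\sigma$. This proves the claim.

Let $H^*_\sigma$ denote Borel equivariant cohomology for the group $\langle \sigma \rangle$, with coefficients in $k$. Fix $i > \dim Y$. By the localization theorem \cite[Ch.~VII]{Bre}, restriction $H^i_\sigma(Y) \to H^i_\sigma(Y^\sigma)$ is an isomorphism. We obtain a surjection
\begin{equation}\label{eqn_restriction}
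H^i_\sigma(Y) \longrightarrow H^i_\sigma(Y_H) = \bigoplus_{j} H^j(Y_H, k) \otimes H^{i-j}(\langle \sigma \rangle, k) \cong H^*(U_H).
\end{equation}

We next compare Hecke operators. The space $(\cH^S)^\sigma$ has a basis consisting of characteristic functions $1_\Omega$, where $\Omega \subset G^S$ is the union of a $\sigma$-orbit of double cosets. The Hecke correspondence $Z_\Omega$ comes with two $\sigma$-equivariant finite coverings $p_1, p_2 : Z_\Omega \to Y$. So $1_\Omega$ acts on $H^i_\sigma(Y)$ by $p_{1 *} p_2^*$, compatibly with the spectral sequence
\[ H^a(\langle \sigma \rangle, H^b(U)) \Rightarrow H^{a+b}_\sigma(Y). \]
We extend this to $(\cH^S)^\sigma$ by linearity.

The fibre of $p_1$ over a point of $Y_H$ is $\sigma$-equivariantly isomorphic to $\Omega / K^S$. By Lemma \ref{lem_lattices}, its fixed points are the cosets of the elements of $\Omega \cap H^S$. Thus $p_1^{-1}(Y_H)$ is the disjoint union of the Hecke correspondence for $\Omega \cap H^S$ and a manifold $Z'$ on which $\sigma$ acts freely. We have $H^i_\sigma(Z') = 0$, because $i > \dim Z'$. Consequently \eqref{eqn_restriction} intertwines the action of any $f \in (\cH^S)^\sigma$ with the action of its restriction $f|_{H^S}$.

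Suppose that $f \in (\cH^S)^\sigma$ kills $H^*(U)$. By the spectral sequence, $f$ is nilpotent on $H^i_\sigma(Y)$. So $f|_{H^S}$ is nilpotent on $H^*(U_H)$, and $\psi_u(f|_{H^S}) = 0$. Now compute $\psi_s(f)$ from \eqref{eqn_character}. Both $f$ and $s$ are $\sigma$-invariant, so each non-trivial $\sigma$-orbit of indices $\lambda$ contributes $p$ equal terms, whose sum is $0$. If $\lambda_v \in X^\sigma$, then $s_v(\lambda_v) = u_v(p \lambda_v)^{1/p} = u_v(\lambda_v)$. Therefore
\[ \psi_s(f) = \psi_u(f|_{H^S}) = 0. \]

Finally, let $f \in \cH^S$ be any element which kills $H^*(U)$. The product $f' = \prod_{j=0}^{p-1} \sigma^j(f)$ is $\sigma$-invariant and also kills $H^*(U)$. Hence $\psi_s(f)^p = \psi_s(f') = 0$. This shows that $s$ occurs at level $U$.
\end{proof}

To use case (II) we must produce automorphic systems for $\SO_4$. The tensor product of the two standard representations gives a central isogeny $\SL_2 \times \SL_2 \to \SO_4$ of degree $2$, which respects the diagonal tori.

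\begin{proposition}\label{prop_isogeny}
Let $p = 2$.
\begin{enumerate}
\item If $t$ is automorphic for $\GL_2$, then its restriction to the cocharacter lattice of $\SL_2$ is automorphic.
\item If $t'$ is automorphic for $\SL_2 \times \SL_2$, then its unique extension to the cocharacter lattice of $\SO_4$ is automorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
The extension in (2) exists and is unique because squaring is a bijection of $k^\times$. Let $\varphi : G' \to G$ denote the inclusion $\SL_2 \to \GL_2$ in (1), and the isogeny in (2). The cocharacter lattice $X'$ of $G'$ is the coroot lattice in $X$. By Lemma \ref{lem_satake}, the Hecke algebra $\cH'_v$ of $G'$ is identified with the subalgebra $k[X']^W$ of $\cH_v$.

This subalgebra consists of functions supported on the subgroup $\varphi(G'(F_v)) K_v$. Its elements therefore respect the decomposition of $G(F_v)/K_v$ into $G'(F_v)$-orbits. The orbit of the identity coset is $G'(F_v)/G'(\cO_v)$. The Cartan decompositions of $G$ and $G'$ show that $\cH'_v$ acts on functions on this orbit in the usual way.

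We choose levels as follows, using Lemma \ref{lem_elementary}(1). In (1), let $t$ occur at a level $U$ with $U_S$ torsion-free, and put $U'_S = \varphi^{-1}(U_S)$. In (2), let $t'$ occur at a level $U'$ with $U'_S$ torsion-free, and put $U = \varphi(U'_S) \times K^S$. This is a level, because $\varphi$ is open on $\prod_{v \in S} G'(F_v)$ and injective on $U'_S$. In both cases put
\[ \Gamma = G(F) \cap U_S, \qquad \Gamma' = G'(F) \cap U'_S. \]
The conjugation action of $\Gamma$ on $G'$ preserves both $G'(F)$ and $U'_S$. So $\varphi$ identifies $\Gamma'$ with a normal subgroup of $\Gamma$.

Split groups satisfy weak approximation, so Shapiro's lemma gives $H^*(U) = H^*(\Gamma, \Fun(G^S/K^S))$. The group $\Gamma$ permutes the $G'^S$-orbits on $G^S/K^S$. By the finiteness of class numbers, these orbits fall into finitely many classes under $\Gamma$. Choose representatives $B_1, \dots, B_m$, where $B_c$ is the orbit of $g_c K^S$ and $g_1 = 1$. Let $\Gamma_c \subset \Gamma$ be the stabilizer of $B_c$, and put
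\[ U'_c = U'_S \times \varphi^{-1}(g_c K^S g_c^{-1}). \]
Then $U'_c$ is a level for $G'$, and $H^*(\Gamma', \Fun(B_c)) = H^*(U'_c)$. We obtain a decomposition $H^*(U) = \bigoplus_c H^*(\Gamma_c, \Fun(B_c))$, and spectral sequences
\begin{equation}\label{eqn_HS}
H^i(\Gamma_c / \Gamma', H^j(U'_c)) \Rightarrow H^{i+j}(\Gamma_c, \Fun(B_c)).
\end{equation}
All of these are equivariant for $\cH' = \bigotimes_{v \notin S_1} \cH'_v$, where $S_1 \supset S$ is a sufficiently large finite set, outside which every $g_c$ is integral.

It follows that an element of $\cH'$ which kills $\bigoplus_c H^*(U'_c)$ is nilpotent on $H^*(U)$. In (1), the restriction of $\psi_t$ to $\cH'$ therefore occurs in some $H^*(U'_c)$, as required.

In (2), we claim that $\Gamma/\Gamma'$ has exponent dividing $2$. Let $\gamma \in \Gamma$, write $\gamma = \varphi(y)$ with $y \in U'_S$, and choose a lift $\widetilde{\gamma} \in G'(\overline{F})$. Since $\ker \varphi$ is central of order $2$, all lifts of $\gamma$ have the same square. Hence $\widetilde{\gamma}^2$ lies in $G'(F)$ and equals $y^2$ at the places of $S$. So $\gamma^2 \in \Gamma'$, which proves the claim.

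Localize \eqref{eqn_HS}, for $c = 1$, at the kernel of $\psi_{t'}$ in $\cH'$. Let $j$ be the least degree in which the localization of $H^j(U'_1) = H^j(U')$ is non-zero. The group $\Gamma_1/\Gamma'$ acts on this finite-dimensional space by commuting involutions. In characteristic $2$ these are unipotent, so they have a common non-zero fixed vector. By the minimality of $j$, this vector survives in the spectral sequence. Thus $\psi_{t'}$ occurs in $H^*(U)$. Its eigenspace contains an eigenvector for $\cH^{S_1}$, and the corresponding system for $\SO_4$ extends $t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_operations}]
For (1), apply Proposition \ref{prop_smith} in case (I) to the system $u = (t, t')$, which is automorphic by Lemma \ref{lem_elementary}(3). Here $\sigma$ acts trivially on $X$, so $N\lambda = p \lambda$ and $s = t \oplus t'$.

For (2), write $t_v = \{\alpha_v, \beta_v\}$ and $t'_v = \{\alpha'_v, \beta'_v\}$, and put $x_v = \alpha_v/\beta_v$ and $x'_v = \alpha'_v/\beta'_v$. In case (II) we have $\sigma(e_i) = -e_{5-i}$. The lattice $X^\sigma$ has basis $f_1 = e_1 - e_4$, $f_2 = e_2 - e_3$, and the simple coroots of $\SO_4$ are $f_1 + f_2$ and $f_1 - f_2$. By Proposition \ref{prop_isogeny} and Lemma \ref{lem_elementary}(3), there is an automorphic system $u$ for $\SO_4$ with $u_v(f_1 + f_2) = x_v$ and $u_v(f_1 - f_2) = x'_v$. Square roots in $k$ are unique, so
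\[ u_v(f_1) = (x_v x'_v)^{1/2}, \qquad u_v(f_2) = (x_v / x'_v)^{1/2}. \]
The map $N$ sends $e_1, e_2, e_3, e_4$ to $f_1, f_2, -f_2, -f_1$. Proposition \ref{prop_smith} now gives an automorphic system $s$ of rank $4$ with
\[ s_v^{(2)} = \{ x_v^{\pm 1/2} (x'_v)^{\pm 1/2} \}, \]
where the signs are independent. By Lemma \ref{lem_elementary}(4), $\chi = (\det t \cdot \det t')^{1/2}$ is a ray class character. We have $t \otimes t' = s^{(2)} \otimes \chi$, and this is automorphic by Lemma \ref{lem_elementary}(2) and (4).
\end{proof}

\section{Symmetric powers}\label{sec_sym}

The aim of this section is the following theorem, which contains Theorem \ref{thm_A}(1) and Theorem \ref{thm_B}. If $t$ is an $\bF_q$-rational system of rank $2$, then $t_v$ is the multiset of eigenvalues of a semisimple element $g_v \in \GL_2(\bF_q)$, unique up to conjugacy. For a representation $r$ of $\GL_2(\bF_q)$ over $k$, we write $r(t)$ for the system of eigenvalues of the elements $r(g_v)$.

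\begin{theorem}\label{thm_finite_group}
Let $t$ be an $\bF_q$-rational system of rank $2$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item $q = 4$ and $t$ is automorphic.
\item $q = p \in \{3, 5\}$, and $t = t(\pi)$ for a regular algebraic, cuspidal automorphic representation $\pi$ of $\GL_2(\bA_F)$.
\end{enumerate}
Then $r(t)$ is automorphic for every non-zero finite-dimensional representation $r$ of $\GL_2(\bF_q)$ over $k$.
\end{theorem}

We need two lemmas on the reduction of classes in characteristic zero.

\begin{lemma}\label{lem_reduction}
Let $\Pi$ be a regular algebraic, cuspidal automorphic representation of $\GL_m(\bA_F)$. Suppose that $F$ is totally imaginary or that $m = 2$. Then $t(\Pi)$ is automorphic.
\end{lemma}

\begin{proof}
By \cite[\S 3.5]{Clo}, there is an algebraic representation $V$ such that the Hecke eigenvalues of $\Pi$ occur in $H^*(Y_U, V)$ for every sufficiently small $U$. No twist by a sign character at the real places is needed. Indeed, either there are no real places, or $\Pi$ is in the discrete series of $\GL_2(\bR)$ at each of them and is unchanged by such a twist.

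Using $\iota$, define $V$ over a sufficiently large finite extension of $\bQ_p$, with uniformizer $\varpi$. Choose a lattice $\cV \subset V$ stable under $\prod_{v \mid p} K_v$, and take $U$ small enough to act trivially on $\cV / \varpi \cV$. The module $H^*(Y_U, \cV)$ is finitely generated. So the Hecke eigenvalues of $\Pi$ outside $S$ are integral, and their reductions define a maximal ideal in its support. By Nakayama's lemma, this ideal lies in the support of
\[ H^*(Y_U, \cV)/\varpi \subset H^*(Y_U, \cV/\varpi \cV). \]
The last coefficient system is constant, so $t(\Pi)$ occurs at level $U$.
\end{proof}

\begin{lemma}\label{lem_small_powers}
Suppose that $p$ is odd, and let $\pi$ be a regular algebraic, cuspidal automorphic representation of $\GL_2(\bA_F)$. Then $\Sym^a t(\pi)$ is automorphic for $0 \leq a \leq 4$.
\end{lemma}

\begin{proof}
Since $\zeta_p \in F$, the field $F$ is totally imaginary. By \cite{GJ, KS, Kim}, there is an isobaric automorphic representation $\Pi_1 \boxplus \dots \boxplus \Pi_l$ of $\GL_{a+1}(\bA_F)$ whose Langlands parameter is the $a$th symmetric power of that of $\pi$, at every infinite place and at almost every finite place. Let $m_j$ be the rank of the cuspidal representation $\Pi_j$.

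At each complex embedding of $F$, the infinitesimal character of the isobaric sum consists of distinct elements of $a/2 + \bZ$. Hence
\[ \Pi'_j = \Pi_j \otimes |\det|^{(m_j - a - 1)/2} \]
is regular algebraic. The roots of its Hecke polynomial at $v$ are $q_v^{a/2}$ times the Satake parameters of $\Pi_j$. Therefore $\Sym^a t(\pi) = \bigoplus_j t(\Pi'_j)$. This is automorphic by Lemma \ref{lem_reduction} and Theorem \ref{thm_operations}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_finite_group}]
The system $r(t)$ is the direct sum of the systems attached to the composition factors of $r$. By Theorem \ref{thm_operations}(1), we can assume that $r$ is irreducible. In both cases $t$ is automorphic, so Lemma \ref{lem_elementary}(4) allows us to twist $r$ by any power of the determinant.

The irreducible representations of $\GL_2(\bF_q)$ over $k$ were classified by Brauer and Nesbitt \cite{BN}. If $q = 4$, then up to such a twist $r(t)$ is one of
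\[ 1, \quad t, \quad t^{(2)}, \quad t \otimes t^{(2)}. \]
These are automorphic by Lemma \ref{lem_elementary}(2) and Theorem \ref{thm_operations}(2). If $q = p$, then up to twist $r(t) = \Sym^a t$ with $0 \leq a \leq p - 1$. Since $p \leq 5$, Lemma \ref{lem_small_powers} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_A} and \ref{thm_B}]
Theorem \ref{thm_A}(1) and Theorem \ref{thm_B} are the case $r = \Sym^n$ of Theorem \ref{thm_finite_group}. It remains to prove Theorem \ref{thm_A}(2), so let $p = 2$. Sorting the monomials $\alpha^i \beta^{n-i}$ by the parity of $i$ gives, for $m \geq 1$,
\begin{align*}
\Sym^{2m} t &= (\Sym^m t)^{(2)} \oplus \big( \det t \otimes (\Sym^{m-1} t)^{(2)} \big), \\
\Sym^{2m+1} t &= t \otimes (\Sym^m t)^{(2)}.
\end{align*}
Consider tensor products of at most $j$ systems of the form $t^{(2^i)}$, twisted by ray class characters, and let $\cA_j$ be the set of their direct sums. Every member of $\cA_2$ is automorphic, by Lemma \ref{lem_elementary} and Theorem \ref{thm_operations}.

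The first identity shows that $\Sym^n t \in \cA_1$ for $n = 0, 1, 2, 4$. The second then gives $\Sym^n t \in \cA_2$ for $n = 3, 5, 9$. Applying the first identity again, successively with $m = 3, 4, 5, 6, 9, 10$, gives $\Sym^n t \in \cA_2$ for $n = 6, 8, 10, 12, 18, 20$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_C}]
Let $\pi$ be the representation attached to $E$. The system of eigenvalues of arithmetic Frobenius elements on $E[p]$ is $t(\pi)$, and it is $\bF_p$-rational. If $p$ is odd, we apply Theorem \ref{thm_B}. If $p = 2$, then $t(\pi)$ is automorphic by Lemma \ref{lem_reduction}, and we apply Theorem \ref{thm_A}(1).
\end{proof}

\end{document}
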